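\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pa}{\mathbb{P}^{\alpha}}
\newcommand{\Ea}{\mathbb{E}^{\alpha}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\un}{\mathbb{I}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the concentration of Sinai's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Andreoletti proved that, up to time $n$, Sinai's
walk spends nearly all its time within a distance of about $(\log\log n)^2$
from the bottom of the basic valley. We give a short elementary proof, with a
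smaller exceptional set of environments. One union bound shows that all the
deep extrema of the potential near the origin are steep, and reversibility then
bounds the mean time spent away from the bottom. By counting edge crossings we
also obtain his law of large numbers for the local time, at all sites at once.

\medskip
\noindent MSC 60K37; 60G50; 60J55. \textit{Key words and phrases:} Sinai's
walk, local time, concentration, $h$-extrema, reversibility.

\section{Introduction}

Solomon \cite{Sol} determined when a nearest neighbor random walk in an i.i.d.\
environment on $\Z$ is recurrent. In the recurrent case Sinai \cite{Sin} showed
that the position at time $n$ is within $o((\log n)^2)$ of a site $m_n$ that
depends only on the environment. Golosov \cite{Gol} reduced this distance to
$O(1)$ on the half-line, and the limit law of $m_n$ is computed in \cite{Kes}.
Andreoletti \cite{And} proved a statement about the whole trajectory, with
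explicit quenched bounds: almost all of the time interval $[1,n]$ is spent very
close to $m_n$, and the local time at $m_n$ obeys a law of large numbers. For
almost sure counterparts see \cite{And2,SZ}. Gantert, Peres and Shi \cite{GPS}
later found the limit law of the whole occupation measure; see also \cite{CLL}.

The two proofs closest to our subject are those of \cite{And} and \cite{GPS}.
The first combines several estimates of Sinai's type on the basic valley and its
refinements, a decomposition of the potential at its ladder epochs, and a
decomposition of the walk into excursions, whose exponential moments are needed
for the law of large numbers. The second is shorter, but it treats the
half-line, gives no rates, and takes from \cite{Gol} the estimates on entering
and leaving the valley and the description of the potential around its bottom.

Here we prove the concentration theorem of \cite{And}, with the same center and
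the same rates, from a single estimate on the environment. We never study the
potential as seen from the random site $m_n$. A \emph{fixed} site is an extremum
of depth about $\log n$ with probability $O((\log n)^{-2})$, and only about
$(\log n)^2$ sites matter. We can therefore afford a union bound, which shows
that \emph{all} these extrema are steep. Steepness of the minima keeps the walk
near the first one it meets. Steepness of the maxima tells us which one this is.
Ladder epochs, conditioned walks, Brownian approximation and moments of
excursions are not needed.

Several ingredients are borrowed. The extrema are those of Neveu and Pitman
\cite{NP}. They are used for Sinai's walk in \cite{CP,BF,Fre,Dev}, and sending
the walk to one of the two minima that surround the origin is the usual strategy
there. The bound \eqref{dyadic} below is the one-sided computation in the proof
of \cite[Proposition 5.11]{And}, where a logarithmic lower envelope also
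appears. The facts in Section \ref{basic} are classical, and the study of local
times through edge crossings goes back at least to \cite{KKS}. Our contribution
is to reduce everything to the one property of steepness, and to verify it site
by site.

Section 2 recalls the model and Section 3 states the results. In Section 4 we
prove them for good environments. Section 5 contains the arguments about the
environment.

\section{The model and the basic valley}

\subsection{Definition of the walk}

Let $\alpha=(\alpha_i,\ i\in\Z)$ be i.i.d.\ under $Q$, and put
$\beta_i=1-\alpha_i$ and $\epsilon_i=\log(\beta_i/\alpha_i)$. We assume
throughout that, for some $0<\eta_0<1/2$,
\begin{equation}\label{hyp}
\E_Q[\epsilon_0]=0,\qquad \sigma^2=\E_Q[\epsilon_0^2]>0,\qquad
Q[\eta_0\le\alpha_0\le1-\eta_0]=1 .
\end{equation}
Thus $|\epsilon_i|\le I=\log((1-\eta_0)/\eta_0)$. Under $\pa_x$, the Markov
chain $(X_n)$ starts at $x$ and jumps from $i$ to $i+1$ with probability
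$\alpha_i$ and to $i-1$ with probability $\beta_i$. It is recurrent for almost
every $\alpha$ \cite{Sol}. We discard the null set on which recurrence or one of
the bounds $\eta_0\le\alpha_i\le1-\eta_0$ fails. Let
\[
T_x=\inf\{i\ge1:X_i=x\},\qquad \lo(A,n)=\sum_{i=1}^n\un_{\{X_i\in A\}},\qquad
\lo(x,n)=\lo(\{x\},n).
\]
Intervals of sites are intervals of $\Z$, and $\log_p$ is the $p$ times iterated
logarithm.

\subsection{The potential and the basic valley $\{M_n',m_n,M_n\}$}\label{valley}

The \emph{potential} is given by $S_0=0$ and $S_k-S_{k-1}=\epsilon_k$ for all
$k\in\Z$. We recall the definition of $m_n$ from \cite[Section 2]{And}. It is
used only in Section \ref{ident}, to check that our center is the same site.

A \emph{valley} with bottom $k$ is a triple $\{u,k,v\}$, $u\le k\le v$, such
that $S_u=\max_{[u,k]}S$, $S_v=\max_{[k,v]}S$ and $S_k=\min_{[u,v]}S$. Ties, for
the bottom and in the refinements below, are resolved in favor of the site
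closest to $0$. The \emph{depth} is $\min(S_u,S_v)-S_k$. A \emph{drop} is a pair
$(x,y)$ with $k\le x<y\le v$ or $u\le y<x\le k$, and its size is $S_x-S_y$. The
\emph{right refinement} takes the largest drop $(x,y)$ on the right of $k$ and
cuts the valley into $\{u,k,x\}$ and $\{x,y,v\}$. The left refinement is its
mirror image.

Fix $\gamma>0$ and let $\Gamma=\log n+\gamma\log_2n$. Call a valley
\emph{admissible} if $0\in[u,v]$, its depth is at least $\Gamma$, and
\begin{equation}\label{margin}
S_u-\max_{[0,k]}S\ge\gamma\log_2n\ \text{ if }k>0,\qquad
S_v-\max_{[k,0]}S\ge\gamma\log_2n\ \text{ if }k<0 .
\end{equation}
An admissible valley is \emph{smallest} if successive refinements produce no
other admissible valley from it, and $m_n$ is the bottom of such a valley. If
$m_n>0$, set
\begin{align*}
M_n&=\min\{l>m_n:\ S_l-S_{m_n}\ge\Gamma\},\\
M_n'&=\max\{l\le0:\ S_l-S_{m_n}\ge\Gamma,\
S_l-\max\nolimits_{[0,m_n]}S\ge\gamma\log_2n\},
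\end{align*}
and use the mirror image if $m_n<0$. Let $W_n=[M_n',M_n]$. We shall see that,
for the environments we keep, $m_n$ exists, is unique and is not $0$.

\section{Main results}

From now on $\gamma\ge7$; in \cite{And}, $\gamma\ge11$. The letter $C$ denotes
constants that depend only on $Q$ and $\gamma$.

\subsection{Time spent near $m_n$}

Write $\F_\theta=[m_n-\theta,m_n+\theta]$.

\begin{The}\label{main}
Assume \eqref{hyp}. There are $C$ and $n_0$, depending only on $Q$ and $\gamma$,
such that for all $n>n_0$ and all integers $2\le\theta\le\log n$ there is a set
of environments $G_{n,\theta}$ with
\[
Q[G_{n,\theta}]\ge1-\frac{C(\log\theta)^2}{\sqrt\theta}
\qquad\text{and}\qquad
\sup_{\alpha\in G_{n,\theta}}
\Ea_0\left[1-\frac{\lo(\F_\theta,n)}{n}\right]\le\frac C\theta .
\]
\end{The}

As in \cite{And}, let $f_p(n)=\lfloor(\log_2n\,\log_pn)^2\rfloor$ and
$R_p(n)=(\log_{p+1}n/\log_pn)^{1/2}$. The main theorem of that paper follows.

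\begin{Cor}[{\cite[Theorem 3.1]{And}}]\label{cor1}
Assume \eqref{hyp}. There is $c_1=c_1(Q,\gamma)$ such that, for all $p\ge2$,
$0<\rho<2$ and all large $n$, there is a set $G_n'$ with $Q[G_n']\ge1-R_p(n)$
and
\[
\inf_{\alpha\in G_n'}\pa_0\left[\frac{\lo(\F_{f_p(n)},n)}{n}\ge
1-\frac1{f_p(n)^{\rho/2}}\right]\ge1-\frac{c_1}{f_p(n)^{1-\rho/2}} .
\]
\end{Cor}

\begin{proof}
Take $\theta=f_p(n)$ and $G_n'=G_{n,\theta}$, and apply Markov's inequality. For
large $n$ we have $(\log_2n)^2\le\theta\le(\log_2n)^4$, so
$1-Q[G_n']\le C(\log_3n)^2/\log_2n\le(\log_2n)^{-1/2}\le R_p(n)$.
\end{proof}

Theorem \ref{main} applies equally to neighborhoods that grow arbitrarily
slowly, for which \cite{And} uses a separate estimate on the environment.

\subsection{Local time at $m_n$ and at the other sites}

Let $\pi_n(k)=1/\Ea_k[\lo(W_n,T_k)]$ for $k\in W_n$, and $\pi_n(k)=0$ otherwise.

\begin{The}\label{lln}
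In the setting of Theorem \ref{main}, if $\theta\le\sqrt{\log n}$, then
\[
\sup_{\alpha\in G_{n,\theta}}\Ea_0\left[\sum_{k\in\Z}
\left|\frac{\lo(k,n)}n-\pi_n(k)\right|\right]\le\frac C\theta .
\]
\end{The}

Take $\theta=f_2(n)$. By Markov's inequality, for large $n$ and on a set of
environments of probability at least $1-R_2(n)$,
\[
\pa_0\left[\max_{k\in W_n}\left|\frac{\lo(k,n)}n-
\frac1{\Ea_k[\lo(W_n,T_k)]}\right|>\frac1{(\log_2n)^2}\right]
\le\frac{C}{(\log_2n)^2}.
\]
This contains Theorems 3.8 and 3.14 of \cite{And}, which deal with $k=m_n$ and
with $|k-m_n|\le(\log_3n)/I$.

\section{Proof of the main results}

In all the proofs $2\le\theta\le\log n$, and $n$ exceeds a constant depending
only on $Q$ and $\gamma$.

\subsection{Steep extrema and good environments}

Let $H=\log n-\gamma\log_2n$. A site $k$ is an \emph{$H$-minimum} if, moving
away from $k$ in either direction, $S$ enters $[S_k+H,\infty)$ before
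$(-\infty,S_k)$. It is \emph{steep} if this remains true with $\Gamma$ in place
of $H$ and if moreover
\begin{equation}\label{steep}
S_x-S_k\ge\gamma\log|x-k|\qquad
\text{for all }x\in[w^-(k),w^+(k)]\text{ with }|x-k|>\theta .
\end{equation}
Here $w^-(k)<k<w^+(k)$ are the nearest sites where $S\ge S_k+\Gamma$. Replacing
$S$ by $-S$ defines $H$-maxima, their steepness and their sites $w^\pm$.

\begin{Def}\label{good}
Let $a\le0\le b$ be the $H$-minima closest to the origin on each side. The
environment is \emph{good}, written $\alpha\in G_{n,\theta}$, if $a$ and $b$
exist, $b-a\le(\log n)^3$, and every $H$-extremum $k\in[a,b]$ is steep and
satisfies $|k|>\log n$.
\end{Def}

\begin{Pro}\label{prob}
$Q[G_{n,\theta}]\ge1-C(\log\theta)^2/\sqrt\theta$.
\end{Pro}

If $u<x<v$ and $\min(S_u,S_v)\ge S_x+H$, then every minimizer of $S$ on $[u,v]$
is an $H$-minimum lying in $(u,v)$. As $(a,b)$ contains no $H$-minimum,
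\begin{equation}\label{nodip}
\min(S_u,S_v)<S_x+H\qquad\text{whenever }a\le u\le x\le v\le b .
\end{equation}

\begin{Lem}\label{shape}
Let $\alpha$ be good and let $t$ maximize $S$ on $[a,b]$. Then $a<t<b$ and
$t\ne0$. If $t<0$, then
\begin{itemize}
\item[(i)] $S_t-S_b\ge\Gamma$, and $S_y-S_x<H$ for $t\le x\le y\le b$;
\item[(ii)] $S_t-\max_{[0,b]}S\ge\gamma\log_2n$;
\item[(iii)] $m_n=b$, $M_n=w^+(b)$ and $t\le M_n'\le w^-(b)$.
\end{itemize}
If $t>0$, the mirror statements hold, with $m_n=a$.
\end{Lem}

Proposition \ref{prob} and Lemma \ref{shape}, which is deterministic, are proved
in Section 5.

\subsection{The walk in a fixed environment}\label{basic}

Let $\mu(x)=e^{-S_x}/\alpha_x$. Since
$\alpha_x\mu(x)=\beta_{x+1}\mu(x+1)=e^{-S_x}$, the measure $\mu$ is reversible.
Hence $\mu(x)\pa_x[X_i=y]=\mu(y)\pa_y[X_i=x]$, and for every $i$
\begin{equation}\label{rev}
\pa_x[X_i=y]\le\frac{\mu(y)}{\mu(x)}\le\frac{e^{S_x-S_y}}{\eta_0}.
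\end{equation}
For $x\le y$ let $\Res(x,y)=\Res(y,x)=\sum_{x\le z<y}e^{S_z}$. A function with
increments $e^{S_z}$ across the edges $(z,z+1)$ is harmonic, so
\begin{equation}\label{exit}
\pa_x[T_u<T_v]=\Res(x,v)/\Res(u,v),\qquad u<x<v .
\end{equation}
Conditioning on the first step gives $\pa_x[T_y<T_x]=1/(\mu(x)\Res(x,y))$ for
$y\ne x$. Therefore, from any starting point,
\begin{equation}\label{green}
\text{the mean number of visits to $x$ before reaching $y$ is at most }
\mu(x)\Res(x,y).
\end{equation}
Finally, an invariant measure of an irreducible recurrent chain satisfies
$\Ea_k[\lo(x,T_k)]=\mu(x)/\mu(k)$ \cite[Theorem 1.7.6]{Nor}. Thus
$\pi_n(k)=\mu(k)/\mu(W_n)$ for $k\in W_n$.

\subsection{Proof of Theorem \ref{main}}

Fix a good environment and write $m=m_n\in\{a,b\}$, $w^\pm=w^\pm(m)$,
$\F=\F_\theta$ and $T=T_a\wedge T_b$. By the strong Markov property,
\begin{equation}\label{three}
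\Ea_0\left[1-\frac{\lo(\F,n)}n\right]\le
\frac{\Ea_0[T]}n+\pa_0[X_T\ne m]+\max_{i\le n}\pa_m[X_i\notin\F].
\end{equation}
We show that each term is at most $C/\theta$. Recall that $\gamma\ge7$ and
$\theta\le\log n$.

\emph{The walk soon reaches $a$ or $b$.} Let $a<x<b$. By \eqref{nodip},
$S<S_x+H$ on all of $[a,x]$ or on all of $[x,b]$. So one of $\Res(a,x)$ and
$\Res(x,b)$ is at most $(b-a)e^{S_x+H}$. Summing \eqref{green} over $x$,
\[
\Ea_0[T]\le(b-a)^2e^H/\eta_0\le n(\log n)^{6-\gamma}/\eta_0 .
\]

\emph{It reaches $m$ first.} By \eqref{exit}, Lemma \ref{shape}(ii) and
$\Res(a,b)\ge e^{S_t}$,
\[
\pa_0[X_T\ne m]=\Res(0,m)/\Res(a,b)\le(\log n)^{3-\gamma}.
\]

\emph{It then stays close to $m$.} Start the walk at $m$. If $X_i\notin\F$ with
$i\le n$, then either $X_j\in\{w^-,w^+\}$ for some $1\le j\le n$, or
$X_i\in[w^-,w^+]\setminus\F$. By \eqref{rev} and \eqref{steep},
\[
\pa_m[X_i\notin\F]\le\frac2{\eta_0}
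\Big(ne^{-\Gamma}+\sum_{j>\theta}j^{-\gamma}\Big)\le\frac C\theta .
\]
Together with Proposition \ref{prob}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{lln}}

We keep the same notation. For each $x$, the variables
\[
\un_{\{X_{i+1}>x\}}-\un_{\{X_i>x\}}-\alpha_x\un_{\{X_i=x\}}
+\beta_{x+1}\un_{\{X_i=x+1\}},\qquad 1\le i\le n,
\]
are martingale differences bounded by $1$. Their sum has $L^2$ norm at most
$\sqrt n$ and the first two terms telescope, so
$\Ea_0|\alpha_x\lo(x,n)-\beta_{x+1}\lo(x+1,n)|\le2\sqrt n$. Equivalently,
\begin{equation}\label{edge}
\Ea_0\left|\frac{\lo(x,n)}{\mu(x)}-\frac{\lo(x+1,n)}{\mu(x+1)}\right|
\le2\sqrt n\,e^{S_x}.
\end{equation}
Put $\xi(x)=\lo(x,n)/n$ and $\nu(x)=\un_{\{x\in W_n\}}\,\xi(m)\mu(x)/\mu(m)$. We
have $\F\subset W_n$ because $I\theta<\Gamma$. For $x\in\F$, summing
\eqref{edge} over the edges between $m$ and $x$ gives
\[
\Ea_0|\xi(x)-\nu(x)|\le\frac{2\mu(x)\Res(m,x)}{\sqrt n}
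\le\frac{2\theta e^{I\theta}}{\eta_0\sqrt n}\le\frac1{\theta^2},
\]
since $\theta\le\sqrt{\log n}$. Outside $\F$, the mean mass of $\xi$ is at most
$C/\theta$ by Theorem \ref{main}. To bound the mass of $\nu$, note that a site
$x\in W_n\setminus[w^-,w^+]$ satisfies $S_x-S_m>\Gamma-H=2\gamma\log_2n$, by
Lemma \ref{shape}(i) and (iii). There are at most $(\log n)^3$ such sites, so by
\eqref{rev} and \eqref{steep}
\[
\nu(\Z\setminus\F)\le\frac1{\eta_0}
\Big((\log n)^{3-2\gamma}+2\sum_{j>\theta}j^{-\gamma}\Big)\le\frac C\theta .
\]
Hence $\Ea_0\|\xi-\nu\|_1\le C/\theta$. Now $\nu$ is a multiple of $\pi_n$, and
both $\pi_n$ and $\xi$ have total mass $1$. Therefore
$\|\nu-\pi_n\|_1=|\nu(\Z)-1|\le\|\xi-\nu\|_1$, and
$\|\xi-\pi_n\|_1\le2\|\xi-\nu\|_1$. \qed

\section{Proof of the properties of the environment}

\subsection{Elementary estimates}

Let $Z$ be a random walk whose steps have the law of $\epsilon_0$, or that of
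$-\epsilon_0$, started at $y$ under $Q_y$. Put $V_h=\min\{j\ge0:Z_j\ge h\}$ and
$V^-=\min\{j\ge0:Z_j<0\}$. We need three classical bounds.

\begin{Lem}\label{ruin}
For $y\ge0$, $h>0$ and $r\ge1$,
\[
Q_y[V_h<V^-]\le\frac{y+I}h,\qquad
Q_y[V^-<V_h]\le\frac{(h-y)^++I}h,\qquad
Q_0[V^->r]\le\frac C{\sqrt r}.
\]
\end{Lem}

\begin{proof}
We may assume $y\le h$. Up to time $\tau=V_h\wedge V^-$ the walk stays between
$-I$ and $h+I$. Optional stopping gives $\E_y[Z_\tau]=y$ and
$\sigma^2\E_0[\tau]=\E_0[Z_\tau^2]$. With $s=Q_y[V_h<V^-]$, the first identity
yields $sh-I\le y\le s(h+I)$, hence the first two bounds. It also yields
$\E_0|Z_\tau|\le2I$, so $\sigma^2\E_0[\tau]\le2I(h+I)$. Now take $h=\sqrt r$ in
$Q_0[V^->r]\le I/h+\E_0[\tau]/r$.
\end{proof}

Say that $Z$ \emph{climbs} if $V_H<V^-$. Say that it \emph{climbs steeply} if
$V_\Gamma<V^-$ and $Z_j\ge\gamma\log j$ for all $\theta<j\le V_\Gamma$.

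\begin{Lem}\label{climb}
$\displaystyle Q_0[Z\text{ climbs, but not steeply}]\le
\frac{C\log\theta}{\sqrt\theta\,\log n}$.
\end{Lem}

\begin{proof}
By Lemma \ref{ruin} and the Markov property at $V_H$,
\[
Q_0[V_H<V^-<V_\Gamma]\le\frac IH\cdot\frac{\Gamma-H+I}\Gamma
\le\frac{C\log_2n}{(\log n)^2},
\]
which is small enough because $\theta\le\log n$. In the remaining case there is
an $r\in\{\theta,2\theta,4\theta,\dots\}$ for which the stopping time
$U_r=\min\{j>r:Z_j<\gamma\log(2r)\}$ satisfies $U_r\le V_\Gamma<V^-$. The walk
must then stay nonnegative up to time $r$, and go from $Z_{U_r}$ to level
$\Gamma$ without becoming negative. By the Markov property at $U_r$,
\begin{equation}\label{dyadic}
Q_0[U_r\le V_\Gamma<V^-]\le\frac C{\sqrt r}\cdot\frac{\gamma\log(2r)+I}\Gamma .
\end{equation}
Summing over $r=2^i\theta$, $i\ge0$, completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prob}}

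Let $\ell=\lceil(\log n)^2\rceil$, so that $H\le\sqrt\ell$. By the central limit
theorem, $Q[S_\ell\le-H,\ S_{2\ell}-S_\ell\ge H]\ge q$ for some $q=q(Q)>0$, and
on this event $(0,2\ell)$ contains an $H$-minimum. Put
$N=2\ell\lceil q^{-1}\log\theta\rceil$; then $2N\le(\log n)^3$. Disjoint blocks
of increments are independent, so $-N\le a\le b\le N$ outside an event of
probability at most $2(1-q)^{N/2\ell}\le2/\theta$.

A fixed site $k$ is an $H$-minimum when the two \emph{independent} walks
$(S_{k+j}-S_k)_{j\ge0}$ and $(S_{k-j}-S_k)_{j\ge0}$ both climb, and it is steep
when both climb steeply. The same holds for maxima, with $-S$. Each walk climbs
with probability at most $I/H$. We sum over $|k|\le\log n$ the probability that
$k$ is an $H$-extremum, and over $|k|\le N$ the probability that $k$ is an
$H$-extremum which is not steep. By Lemma \ref{climb},
\[
1-Q[G_{n,\theta}]\le\frac2\theta+2(2\log n+1)\frac{I^2}{H^2}
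+4(2N+1)\,\frac IH\,\frac{C\log\theta}{\sqrt\theta\,\log n}
\le\frac{C(\log\theta)^2}{\sqrt\theta}.
\]
This is the required bound. \qed

\subsection{Proof of Lemma \ref{shape}}\label{ident}

Suppose that $S_b\le S_a$. Since $a$ is steep and $b-a>\theta$, \eqref{steep}
forces $w^+(a)<b$, so $S_t\ge S_a+\Gamma$. If $S_a\le S_b$, exchange the roles
of $a$ and $b$. In both cases $S_t\ge\max(S_a,S_b)+\Gamma$. Hence $a<t<b$ and
$t$ is an $H$-maximum, so $t$ is steep and $|t|>\log n$. All the definitions
involved are invariant under reflection of $S$, so we assume $t<0$.

(i) The first claim has just been proved. The second is \eqref{nodip} with $u=t$
and $v=y$.

(ii) Let $d=w^+(t)\le b$ and $x\in[0,b]$. If $x\le d$, the steepness of $t$
gives $S_t-S_x\ge\gamma\log(x-t)\ge\gamma\log_2n$, because
$x-t>\log n\ge\theta$. If $x>d$, then (i) gives
$S_x<S_d+H\le S_t-2\gamma\log_2n$.

(iii) It remains to match $b$ with the definition in Section \ref{valley}. Write
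$w^\pm=w^\pm(b)$. Every minimizer of $S$ on $[t,w^+]$ is an $H$-minimum, hence
is at least $b$. So $\{t,b,w^+\}$ is a valley, and it is admissible by (i) and
(ii). Since refinement shortens valleys, a smallest valley exists. Let
$\{u,k,v\}$ be any of them.

As long as the current valley has a drop of size at least $\Gamma$, refine it on
that side and keep a piece containing $0$. Both pieces have depth at least
$\Gamma$, so their bottoms, like $k$, are $H$-minima and lie outside $(a,b)$. We
end with a valley $\{u',k',v'\}$ that contains $0$, has depth at least $\Gamma$,
and has no such drop. If $k'\le a$, then $S_{v'}\ge S_t$, so $v'>b$ by (ii), and
$(t,b)$ is such a drop. If $k'>b$, then $S_{k'}<S_b$ by the rule for ties, so
$k'>w^+$, and $(w^+,b)$ is such a drop. Hence $k'=b$.

This last valley satisfies \eqref{margin}. If $u'=u$ and $k\ge b$, it inherits
the condition from $\{u,k,v\}$. Otherwise, either $u'\le t$, or $u'>t$ is the
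right end of a discarded piece whose bottom is at most $a$. In both cases
$S_{u'}\ge S_t$, and (ii) applies. So $\{u',b,v'\}$ is admissible. As
$\{u,k,v\}$ is smallest, no refinement took place, and $m_n=k=b$. Finally
$M_n=w^+$ and $M_n'\le w^-$ by definition, and $M_n'\ge t$ by (i) and (ii). \qed

\end{document}
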